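# The exact strength of free theorems for open terms in homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uemura's abstraction theorem gives free theorems for closed terms of homotopy type theory. We determine exactly what is needed to obtain them for arbitrary terms. For finitary polymorphic types, a class containing all of Uemura's examples, the answer is one proposition of ordinary homotopy type theory. We characterize the presheaf ∞-toposes that satisfy it. They include simplicial spaces, where the type of polymorphic endofunctions of loop spaces is therefore equivalent to ℤ. We also answer a question of Booij, Escardó, Lumsdaine and Shulman.

## 1. Known and new results

We work in Martin-Löf type theory with function extensionality and a univalent universe $\mathcal U$ closed under the usual type formers, homotopy pushouts and truncations. $\mathsf{Prop}$ is the type of propositions in $\mathcal U$, and resizing is not assumed. Inside the type theory, "there is" means $\Sigma$ unless we say "merely".

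### What was known

Uemura [U1, Theorem V.1] assigns a relation $R_A$ to each type and proves that terms preserve these relations. He deduces that every *closed* term of
$$L=\prod_{X:\mathcal U}\prod_{x:X}(x=x)\to(x=x)$$
is homotopic to $p\mapsto p^n$ for some integer $n$. In [U2] he shows that the Church map
$$K\to\widetilde K=\prod_{X:\mathcal U}(K\to X)\to X$$
and its iterated loop maps are bijective on homotopy classes of closed terms. These results do not apply to a variable $t:L$, for which excluded middle gives counterexamples. He leaves open terms aside because "it seems to be hard to axiomatize relational parametricity for homotopy type theory" [U2].

Several sufficient conditions are known for open terms.

- Bernardy–Coquand–Moulin [BCM], Altenkirch et al. [ACKS] and, with univalence, Cavallo–Harper [CH] obtain parametricity by adding new primitives and rules.
- Aberlé [Ab] derives free theorems from cohesion and a postulated interval.
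- Lord [Lo] derives naturality from the axiom that all maps from the universe to small types are constant.

In the other direction, Booij–Escardó–Lumsdaine–Shulman [BELS, §2.1] show that if $t:\prod_X X\to X$ has $t_X(x)\ne x$ for some $X$ and $x$, then excluded middle holds. They ask whether $t_X\neq\mathrm{id}_X$, or even $t\ne\mathrm{id}$, suffices.

I know of no earlier necessary and sufficient condition for free theorems to hold for open terms.

### Definitions

A **finitary signature** $\Gamma$ is a finite list of sorts $X:\Delta\to\mathcal U$ and operations $f:\prod_{\delta:\Delta}B(\delta)$. Here $\Delta$ and $B$ are **finitary types**. This means that they are formed, using only the rules for $1$, $\Sigma$ and $=$, from the earlier declarations and from constants. The constants are arbitrary types $K:\mathcal U$ and elements of them. Equations of any dimension count as operations.

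We also write $\Gamma$ for the type of algebras of the signature. We use Uemura's relations, with $R_K$ the identity relation for each constant $K$.

We study the types $\prod_{\gamma:\Gamma}A(\gamma)$ with $A$ finitary. They include $L$, $\widetilde K$, the Church numerals, and every type whose free theorem is worked out in [U1, U2].

A type $N$ is **null** if the constant-function map $N\to(\mathsf{Prop}\to N)$ is an equivalence. Write $P*K$ for the join and $\eta:K\to P*K$ for the inclusion. Our axiom is the following proposition.

> **(Rem)** For every $K:\mathcal U$, the map
> $$\iota_K:(\mathsf{Prop}\to K)\to\prod_{P:\mathsf{Prop}}P*K,\qquad g\mapsto\lambda P.\,\eta(gP),$$
> is an equivalence.

Since $P*K$ collapses where $P$ holds, (Rem) says that $\top$ is a removable singularity of $\mathsf{Prop}$.

### What is new

Put $K/\mathcal U=\sum_{X:\mathcal U}(K\to X)$.

**Theorem A (abstraction for arbitrary terms).** *The following are equivalent.*

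1. *(Rem).*
2. *For all finitary $\Gamma$ and $A$, every $t:\prod_\gamma A(\gamma)$ satisfies*
$$\prod_{\alpha,\beta:\Gamma}\ \prod_{\rho:R_\Gamma(\alpha,\beta)}\ \sum_{a:A(\alpha)}R_A(\rho,a,t\beta).$$
3. *For every $K:\mathcal U$, the map*
$$\Phi_K:(K/\mathcal U\to K)\to\widetilde K,\qquad g\mapsto\lambda X f.\,f(g(X,f)),$$
*is an equivalence.*

*Under these conditions, $R_A(\rho,t\alpha,t\beta)$ holds whenever $A(\alpha)$ is null.*

Condition 2 is a schema, universally quantified over the constants. Two of its instances already imply (Rem). So every extension of our type theory that proves these two free theorems proves (Rem).

**Corollary B.** *Assume (Rem).*

1. *The map $K\to\widetilde K$ is an equivalence iff $K$ is null, iff every element of $\widetilde K$ is related to itself.*
2. *The map $\Omega^kS^n\to\prod_{X,x}\big(\Omega^n(X,x)\to\Omega^k(X,x)\big)$ is an equivalence iff $\Omega^kS^n$ is null.*
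3. *The map $\mathbb Z\to L$ is an equivalence iff weak excluded middle, $\forall P.\,\neg P\vee\neg\neg P$, is false.*

Part 1 shows that the nullity hypothesis in Theorem A cannot be dropped.

The truncated statements also have exact strengths. Following Johnstone [J], call $Q$ **widespread** if $\forall P.\,P\vee(P\to Q)$. Consider two further propositions. The first is perfectness in the sense of [EJP].

> **(Perf)** Every widespread proposition is true.
>
> **(Ind)** Let $S,T:\mathsf{Prop}\to\mathsf{Prop}$. Suppose that $S(\bot)$, and that for all $P$ we have $S(P)\vee T(P)$ and $S(P)\wedge T(P)\to P$. Then $S(\top)$.

**Theorem C.**

1. *With no axiom assumed, the propositions $\|\sum_aR_A(\rho,a,t\beta)\|$ of Theorem A are always widespread, and every widespread proposition arises in this way. Hence they all hold iff (Perf) holds.*
2. *(Ind) is equivalent to $\prod_{t:L}\sum_{n:\mathbb Z}\prod_{X,x,p}\|t(p)=p^n\|$.*
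3. *There is a model in which the negation of excluded middle holds, yet some $t:\prod_X X\to X$ satisfies $t_X\ne\mathrm{id}_X$ for a set $X$. So both questions of [BELS] have negative answers.*

For an arrow $f:d\to c$ of a small category $C$, define a category $\mathcal K(f)$. An object is a factorization $d\xrightarrow{u}e\xrightarrow{g}c$ of $f$, together with a non-maximal sieve $P$ on $e$ containing $u$. An arrow is a map $v:e\to e'$ of factorizations with $v^*P'=P$.

**Theorem D.**

1. *In the ∞-topos of presheaves on $C$, (Perf) holds iff every $\mathcal K(f)$ is nonempty, and (Rem) holds iff every $\mathcal K(f)$ is weakly contractible. The second condition is strictly stronger.*
2. *For every ∞-topos $\mathcal E$, the simplicial objects in $\mathcal E$ satisfy (Rem), and constant objects are null. In particular $L\simeq\mathbb Z$ there, and $K\simeq\widetilde K$ for every small constant object $K$.*

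In part 2, $\mathcal U$ is the full universe, with no discreteness or truncation condition on its types.

**Scope.** Theorem A does not cover operations with function arguments, such as $(X\to X)\to X$. At such types I do not improve on [U1] or [CH].

The proofs join two algebras by a family of algebras indexed by $\mathsf{Prop}$. For pointed types this interpolation appears in [BELS], and related ideas appear in [Lo] and in the Gel types of [CH].

## 2. Closed modalities

Fix $P:\mathsf{Prop}$. A type $Y$ is *$P$-modal* if $P$ implies that $Y$ is contractible. It is *$P$-connected* if $P*Y$ is contractible. A map has either property if all its fibres do. In particular, $\top$-modal maps and $\bot$-connected maps are equivalences.

The operation $P*-$ is a left exact modality [RSS, §§1, 3]. We use the following consequences.

**(M1)** The map $\eta$ is $P$-connected, and $P*-$ preserves pullbacks. In particular $(\eta y=\eta y')\simeq P*(y=y')$, and identity types of $P$-connected types are $P$-connected. A map is $P$-connected iff $P*-$ inverts it. The naturality square of $\eta$ at a $P$-modal map is a pullback.

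**(M2)** Sections of $P$-modal families descend along $P$-connected maps. So do families of $P$-modal types, because the type of $P$-modal types is itself $P$-modal by univalence.

**(M3)** Take any one of three classes: equivalences, $P$-modal maps, $P$-connected maps. It is closed under composition and base change. A map of cospans with all components in the class induces a map of pullbacks in the class. Consequently, for a fibrewise map lying over a map in the class, the total map is in the class iff all the maps of fibres are.

The join of two propositions is their disjunction. If $Y$ is $P$-connected, then $P\vee\|Y\|$.

For $(X,f):K/\mathcal U$, put
$$X_P=\sum_{x:X}P*\mathrm{fib}_f(x),\qquad f_P(k)=(fk,\eta(k,\mathrm{refl})).\tag{1}$$
The map $f_P$ is $P$-connected. By univalence, $(X_\bot,f_\bot)=(K,\mathrm{id})$ and $(X_\top,f_\top)=(X,f)$.

**Lemma 1.** *Assume (Rem), and let $Z,Y:\mathcal U$. Suppose that for each $P$ we have a $P$-connected map $c_P:Z\to M_P$ and a $P$-modal map $q_P:M_P\to Y$. Then the induced map $(\mathsf{Prop}\to Z)\to\prod_PM_P$ is an equivalence.*

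*Proof.* By (M1), the map $\prod_PM_P\to\prod_PP*M_P$ is a pullback of $\iota_Y$, so it is an equivalence. Its composite with the map in question equals $\iota_Z$ followed by $\prod_P(P*c_P)$. Both of these are equivalences. ∎

## 3. Factoring logical relations

Nothing in this section uses (Rem).

Reedy diagrams on an inverse category, in a model of $1$, $\Sigma$ and $=$, again form such a model [S1, KL]. We use the diagrams indexed by the faces $\emptyset\ne\sigma\subseteq\{0,1,2\}$ of a triangle. They are obtained by the gluing construction of [U1], one face at a time.

Explicitly, a finitary type $B$ has components $B_\sigma$. Each depends on the components of the context at the faces of $\sigma$, and on elements $b_\tau:B_\tau$ for $\tau\subsetneq\sigma$. The clauses are:

- $1_\sigma=1$ and $(\sum_BC)_\sigma=\sum_{b_\sigma:B_\sigma}C_\sigma$.
- $(b=b')_\sigma$ is the type of paths from $b_\sigma$ to $b'_\sigma$ over the paths given at the proper faces.
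- For a constant type, $K_i=K$, $K_{ij}=(k_i=k_j)$ and $K_{012}=(k_{01}\cdot k_{12}=k_{02})$. Constant elements are translated by reflexivity.

Eliminators are translated by applying them at each face, in order of dimension.

A **triangle** for $\Gamma$ is a choice of components $X_\sigma$ and $f_\sigma$ for all its declarations. Its vertices are algebras $\gamma_0,\gamma_1,\gamma_2$. On an edge the clauses are Uemura's, so its edges are relations $\rho_{ij}:R_\Gamma(\gamma_i,\gamma_j)$.

For a finitary context $\Xi$, let $|\Xi|_\sigma$ be the type of tuples $(\xi_\tau)_{\tau\subseteq\sigma}$. There are projections $|\Xi|_\sigma\to|\Xi|_\tau$, and terms induce maps commuting with them.

**Lemma 2.** *Fix $\tau\subset\sigma$ and one of the classes in (M3). Suppose that $|\Xi|_\sigma\to|\Xi|_\tau$ is in the class whenever $\Xi$ is the total type $\sum_\Delta X$ of a sort. Then this holds for every finitary $\Xi$. The same is true for a single edge in place of a triangle.*

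*Proof.* Induct on the length of the signature. We show, by induction on the expression $B$, that the property passes from $\Xi$ to $\Xi.B$. The cases $1$ and $\Sigma$ are immediate. For a constant $K$, all projections between the $|K|_\sigma$ are equivalences, and we take a product.

If $B=X(\delta)$, then $\Xi.B$ is the pullback of $\sum_\Delta X\to\Delta$ along $\delta$. Since $\Delta$ belongs to a shorter signature, (M3) applies.

If $B=(b=_{B'}b')$, then $\Xi.B$ is a pullback of $\Xi.B'.B'.\mathrm{Id}\to\Xi.B'.B'$. The codomain is a pullback of two copies of $\Xi.B'$ over $\Xi$. Reflexivity identifies the domain with $\Xi.B'$ at every face. So (M3) applies again. ∎

Call a triangle **$P$-good** if, for every finitary $\Xi$:

- the maps $|\Xi|_{012}\to|\Xi|_{02}$, $\;|\Xi|_{012}\to|\Xi|_{01}$ and $|\Xi|_{12}\to|\Xi|_1$ are equivalences;
- the map $|\Xi|_{012}\to|\Xi|_{12}$ is $P$-connected;
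- the map $|\Xi|_{12}\to|\Xi|_2$ is $P$-modal.

Such a triangle factors the projection $|A|_{02}\to A(\gamma_2)$ as
$$|A|_{02}\xrightarrow{\ c_P\ }A(\gamma_1)\xrightarrow{\ q_P\ }A(\gamma_2),\tag{2}$$
where $c_P$ is $P$-connected and $q_P$ is $P$-modal.

**Lemma 3.** *For every $P$, every $\rho:R_\Gamma(\gamma_0,\gamma_2)$ is the edge $02$ of a $P$-good triangle.*

*Proof.* We extend the triangle one declaration at a time. Let $\Delta$ be the domain of the next declaration. Let $\delta$ range over $|\Delta|_{012}$ and $\epsilon$ over $|\Delta|_{12}$. Restrictions to faces are left implicit.

*A sort $X$.* We are given $X_0$, $X_2$ and $X_{02}$. By (M2) there is a family of $P$-modal types $M(\epsilon,x_2)$ with
$$M(\delta,x_2)\simeq P*\sum_{x_0}X_{02}(\delta,x_0,x_2).$$
Let $\mu:\sum_{x_0}X_{02}(\delta,x_0,x_2)\to M(\delta,x_2)$ be the resulting $P$-connected map.

Since $|\Delta|_{12}\simeq|\Delta|_1$, there is a family $X_1$ with equivalences $v:\sum_{x_2}M(\epsilon,x_2)\simeq X_1(\epsilon)$. Define
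$$X_{12}(\epsilon,x_1,x_2)=\sum_{m:M(\epsilon,x_2)}\big(v(x_2,m)=x_1\big),$$
$$W(\delta,x_0,x_1)=\sum_{x_2,\,x_{02},\,x_{12}}\big(\mu(x_0,x_{02})=\mathrm{pr}_1x_{12}\big).$$
Since $|\Delta|_{012}\simeq|\Delta|_{01}$, there is a family $X_{01}$ with equivalences $w:W(\delta,x_0,x_1)\simeq X_{01}(\delta,x_0,x_1)$. Define
$$X_{012}=\sum_{e:\ \mu(x_0,x_{02})=\mathrm{pr}_1x_{12}}\big(w(x_2,x_{02},x_{12},e)=x_{01}\big).$$

We check the five conditions on the fibres over $\delta$ or $\epsilon$.

- Contracting $x_1$ with its path identifies the $12$-fibre with $\sum_{x_2}M(\epsilon,x_2)$. Its projection to $X_1$ is the equivalence $v$. Its projection to $X_2$ has the $P$-modal fibres $M(\epsilon,x_2)$.
- The projection from the $012$-fibre to the $01$-fibre has the same fibres as $w$, so it is an equivalence.
- Contracting $x_{01}$, then $x_1$, then $m$, each with its path, identifies the $012$-fibre with the $02$-fibre.
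- Under these identifications, the projection from the $012$-fibre to the $12$-fibre is the total map of $\mu$, which is $P$-connected.

By (M3) and Lemma 2, the extended triangle is $P$-good.

*An operation $f:\prod_\Delta B$.* We are given $f_0$, $f_2$ and $f_{02}$. By Lemma 2 it suffices to supply the other components. By (M3), the five conditions hold for the fibres of $\Delta.B\to\Delta$.

In particular, $(f_0,f_2,f_{02})(\delta)$ extends to the whole triangle, by components $(g_1,g_{12},g_{01},g_{012})(\delta)$. Also the family
$$F(\epsilon)=\sum_{b_1}B_{12}(\epsilon,b_1,f_2(\epsilon))$$
is $P$-modal. By (M2), $(g_1,g_{12})$ descends to a section of $F$. Its first component descends further along $|\Delta|_{12}\simeq|\Delta|_1$. After transporting the second component, we have $f_1$, $f_{12}$ and paths
$$(g_1,g_{12})(\delta)=(f_1,f_{12})(\delta).$$
Transport $(g_{01},g_{012})(\delta)$ along these paths. The first component of the result descends along $|\Delta|_{012}\simeq|\Delta|_{01}$ and gives $f_{01}$. Transporting the second component gives $f_{012}$. ∎

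The construction is a function of $P$, and we write $\gamma_1^P$ and $\rho^P_{ij}$ for its output. The proof does not use the order of the vertices, so it also holds with $0$ and $2$ exchanged.

An edge $\rho$ with vertices $i,j$, in either order, is a **homomorphism** $\gamma_i\to\gamma_j$ if all the projections $|\Xi|_{\{i,j\}}\to|\Xi|_i$ are equivalences. By Lemma 2 this need only be checked on sorts. Then $R_A(\rho)$ is the graph of a map $\rho_*:A(\gamma_i)\to A(\gamma_j)$. An **isomorphism** is an edge that is a homomorphism in both directions.

The following facts about a $P$-good triangle follow directly from the definition.

- The edge $\rho_{12}$ is a homomorphism $\gamma_1\to\gamma_2$ inducing $q_P$. It is an isomorphism if $P=\top$.
- If $P=\bot$, then $\rho_{01}$ is a homomorphism $\gamma_1\to\gamma_0$.
- If $\rho_{02}$ is a homomorphism $\gamma_0\to\gamma_2$, then $\rho_{01}$ is a homomorphism $\gamma_0\to\gamma_1$, and $(\rho_{02})_*=(\rho_{12})_*(\rho_{01})_*$.

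**Lemma 4.** *Let $t:\prod_\gamma A(\gamma)$, and let $\rho$ be a homomorphism $\alpha\to\beta$. Then $\rho_*(t\alpha)=t\beta$ if either (a) $\rho$ is an isomorphism, or (b) $A(\beta)$ is null.*

*Proof.* (a) Let $I$ be the type of triples $(\alpha,\beta,\rho)$ with $\rho:R_\Gamma(\alpha,\beta)$ an isomorphism. Both projections $I\to\Gamma$ are equivalences, by induction on $\Gamma$. Indeed, fix one endpoint. A sort contributes a product of types of the form "a type with a one-to-one correspondence to a given type", and these are contractible by univalence. An operation contributes a product of types of the form "an element related to a given element", and these are contractible by Lemma 2.

Hence there is a self-equivalence $\theta$ of $\prod_\gamma A(\gamma)$ with $(\theta t)(\beta)=\rho_*(t\alpha)$ for all $t$ and all triples in $I$. Given $\beta$, take such a triple and factor $\rho$ at $P=\top$. All three edges are isomorphisms, so
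$$(\theta t)(\beta)=(\rho_{12})_*(\rho_{01})_*(t\alpha)=(\rho_{12})_*\big((\theta t)(\gamma_1)\big)=(\theta\theta t)(\beta).$$
Cancelling $\theta$ gives $t=\theta t$.

(b) By the symmetry of Lemma 3, we may put $\alpha$ at vertex $0$. The function $P\mapsto q_P(t\gamma_1^P)$ takes values in $A(\beta)$, so it is constant. At $\top$ the edge $\rho_{12}$ is an isomorphism, so the value is $t\beta$ by (a). At $\bot$ the edge $\rho_{01}$ is an isomorphism, so the value is $\rho_*(t\alpha)$. ∎

## 4. Proofs of Theorem A and Corollary B

**1 ⇒ 2.** Factor $\rho$ by Lemma 3, with $\gamma_0=\alpha$ and $\gamma_2=\beta$. The type
$$Z=|A|_{02}=\sum_{a,b}R_A(\rho,a,b)$$
does not depend on $P$. Write $\pi_0,\pi_2$ for its projections. Lemma 1, applied to (2), gives $z:\mathsf{Prop}\to Z$ with $c_P(zP)=t\gamma_1^P$. By Lemma 4(a),
$$\pi_2(z\top)=q_\top(t\gamma_1^\top)=t\beta.$$
So $z\top$ is the required witness, with $a=\pi_0(z\top)$.

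**The final assertion.** Suppose that $A(\alpha)$ is null. Then $a=\pi_0(z\bot)$. Lifting $z\bot$ to $|A|_{012}$ shows that $\rho_{01}^\bot$ relates $\pi_0(z\bot)$ to $c_\bot(z\bot)=t\gamma_1^\bot$. This edge is a homomorphism $\gamma_1^\bot\to\alpha$. Lemma 4(b) therefore gives $a=t\alpha$.

**2 ⇒ 3.** Use the signature $(X;\ f:K\to X)$. The relation $fk=x$, with witness $\mathrm{ap}_f$ for the operation, is a homomorphism $\rho:(K,\mathrm{id})\to(X,f)$. Condition 2 lifts $t(X,f)$ along $\rho_*$, as a function of $t$, $X$ and $f$.

For $A=X$ we have $\rho_*=f$, so $\Phi_K$ has a section.

For $A=\sum_{k,k':K}(fk=fk')$ we have $A(K,\mathrm{id})\simeq K$. The map $\rho_*$ preserves the term $(k,k,\mathrm{refl})$, so it is the diagonal $K\to K\times_XK$. The product of these diagonals over all $(X,f)$ is the diagonal of $\Phi_K$, which therefore has a section.

Thus each fibre of $\Phi_K$ has a point, and any two of its points are equal.

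**3 ⇒ 1.** To prove that $\iota_K$ is an equivalence, we may assume that its codomain has a point. Evaluation at $\bot$ then gives a point of $K$. So $K$ is a retract of $K+1$, and $\iota_K$ is a retract of $\iota_{K+1}$. We may therefore assume that $K$ has two distinct points. By (M1), $P*K$ is then contractible iff $P$ holds.

Put $i(P)=(P*K,\eta)$ and $r(X,f)=\mathrm{isContr}(X)$, so that $ri=\mathrm{id}$. The type $X$ is $r(X,f)$-modal. Hence $f$ extends uniquely to $\bar f:r(X,f)*K\to X$. Define maps in both directions between $\prod_PP*K$ and $\widetilde K$ by
$$\psi(s)(X,f)=\bar f\big(s(r(X,f))\big),\qquad \chi(t)(P)=t(iP).$$
Since $ri=\mathrm{id}$ and the extension of $\eta$ is the identity, $\chi\psi=\mathrm{id}$. Moreover
$$\psi(\iota_Kg)=\Phi_K(g\circ r),\qquad \chi(\Phi_Kh)=\iota_K(h\circ i).$$
So $\iota_K$ is a retract of the equivalence $\Phi_K$. This proves Theorem A. ∎

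**Lemma 5.** *For any $K:\mathcal U$ and any type $N$, the constant-function map $N\to(K/\mathcal U\to N)$ is an equivalence iff $N$ is null.*

*Proof.* Evaluation at $(K,\mathrm{id})$ is a retraction of this map. If $N$ is null, the families (1) show that it is also a section. Conversely, $\mathsf{Prop}$ is a retract of $K/\mathcal U$, through $P\mapsto(K+P,\mathrm{inl})$ and $(X,f)\mapsto\|\sum_x\neg\,\mathrm{fib}_f(x)\|$. ∎

*Proof of Corollary B.* (1) The Church map is the constant-function map followed by $\Phi_K$. So the first equivalence is Lemma 5. An evaluation $\lambda Xf.\,fk$ is related to itself. Conversely, if $t$ is related to itself, the graph of $f$ gives $t(X,f)=f(t(K,\mathrm{id}))$. If this holds for all $t$, then evaluation at $(K,\mathrm{id})$ inverts the Church map.

(2) We have $S^n/\mathcal U\simeq\sum_{X,x}\Omega^n(X,x)$. Taking $k$-fold loop spaces of $\Phi_{S^n}$ gives
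$$(S^n/\mathcal U\to\Omega^kS^n)\ \simeq\ \prod_{X,x}\big(\Omega^n(X,x)\to\Omega^k(X,x)\big).$$
Now apply Lemma 5.

(3) Since $\Omega S^1\simeq\mathbb Z$, we must determine when $\mathbb Z$ is null. We use Simpson's argument [BELS, §2.2]. Weak excluded middle gives a nonconstant map $\mathsf{Prop}\to\mathbb Z$. Conversely, suppose that $g(Q)\neq g(\bot)$. For any $P$, if $g(Q\wedge P)=g(\bot)$ then $\neg P$, and otherwise $\neg\neg P$. So if weak excluded middle is false, decidable equality makes every $g$ constant. ∎

## 5. Proof of Theorem C

We first construct nonstandard polymorphic functions.

**Lemma 6.** *Suppose that either (i) $jR=(Q\to R)$ for a widespread $Q$, or (ii) $jR=\neg\neg R$ and every $R$ satisfying $\neg\neg R$ is widespread. Then there is $s:\prod_X X\to X$ such that $s_X(x)=y$ whenever $X$ is a set and*
$$\forall z:X.\quad j(z=x)\leftrightarrow(z=x\vee z=y).\tag{3}$$

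*Proof.* In both cases, $jR$ implies that $R$ is widespread. In both cases also, $\prod_{v:V}jS(v)$ implies $j\prod_{v:V}S(v)$ when $V$ is a proposition.

Given $(X,x)$, let $V$ say that $X$ is a set and that there is a $y$ satisfying (3). This is a proposition, because $\{x,y\}=\{x,y'\}$ implies $y=y'$. Put $R=\prod_{v:V}(y_v=x)$. By (3) we have $jR$, so $R$ is widespread. Thus $V\vee(V\to R)$, and hence $V\vee R$.

Map $V$ to $X$ by $v\mapsto y_v$, and map $R$ constantly to $x$. These maps agree on $V\times R$, so they define a map out of the contractible type $V*R$. Let $s_X(x)$ be its value. ∎

The type $Q*2$ is a set covered by the points $\eta0$ and $\eta1$, and $(\eta0=\eta1)\simeq Q$. In case (i), therefore, $s(\eta0)=\eta1$.

**Part 1.** Use the notation of §4. The fibre of $c_P$ over $t\gamma_1^P$ is $P$-connected. So either $P$ holds, or there merely is $z:Z$ with $\pi_2z=q_P(t\gamma_1^P)$. In the second case, $P$ implies $\pi_2z=t\beta$ by Lemma 4(a). Thus $\|\sum_aR_A(\rho,a,t\beta)\|$ is widespread.

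Conversely, let $Q$ be widespread. Take the signature of pointed types, $A=X$, $t=s$, and the homomorphism $(1,\star)\to(Q*2,\eta0)$. The resulting proposition is $\eta0=\eta1$, which is $Q$.

**Part 2.** Assume (Ind), and let $t:L$. Define $n$ by $t(\mathrm{loop})=\mathrm{loop}^n$ in $S^1$. A triple $(X,x,p)$ corresponds to a map $f:S^1\to X$. The family (1) gives loops $p_P$ in $X_P$ that interpolate between $\mathrm{loop}$ and $p$. By (M1), the map $m\mapsto p_P^m$ from $\mathbb Z$ to $\Omega X_P$ is $P$-connected. So its fibre
$$F(P)=\sum_{m:\mathbb Z}\big(p_P^m=t(p_P)\big)$$
is $P$-connected. Put
$$S(P)=\|p_P^n=t(p_P)\|,\qquad T(P)=P\vee\Big\|\sum_{m\ne n}p_P^m=t(p_P)\Big\|.$$
We have $S(\bot)$. From $P\vee\|F(P)\|$ we get $S(P)\vee T(P)$. Two points of $F(P)$ with different first components have an identity type that is both empty and $P$-connected, which forces $P$. So $S(P)\wedge T(P)\to P$. Now (Ind) gives $S(\top)$, as required.

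Conversely, assume the statement about $L$, and let $S,T$ be as in (Ind). For $(X,x,p)$, put $P_X=\mathrm{isContr}(X)$. Define $t(p)$ to be $\mathrm{refl}$ when $S(P_X)$ holds and $p$ when $T(P_X)$ holds. On the overlap $X$ is contractible, so the two definitions glue over the join. On the circle $t(\mathrm{loop})=\mathrm{refl}$, so the exponent of $t$ is $0$.

Take $X=P*S^1$ and $p=\mathrm{ap}_\eta(\mathrm{loop})$. By (M1), $(p=\mathrm{refl})\simeq P$, and hence $P_X=P$. If $T(P)$ holds, then $\|p=\mathrm{refl}\|$, so $P$ holds. Therefore $P\vee S(P)$ for all $P$. It follows that $Q=S(\top)$ is widespread.

Take $s$ from Lemma 6(i), and define $t':L$ by $t'(p)=s_{(x=x)}(\mathrm{refl})$. The type $Q*K(\mathbb Z/2,1)$ has loop space $Q*2$. In it, our assumption applied to $t'$ and $p=\mathrm{refl}$ gives $\eta1=\eta0$. So $Q$ holds.

**Part 3.** Here and in §6 we use Shulman's interpretation of the type theory in an ∞-topos [S2], with the universe given by a sufficiently large inaccessible. Pushouts and truncations of small types are equivalent to small types, which is all that our proofs use. In these models $\mathsf{Prop}$ is the subobject classifier, and it is equivalent to a small type.

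Take sheaves of spaces on $\mathbb N$ with the cofinite topology. Propositions over an open set $W$ are the open subsets of $W$. Let $P,R\subseteq W$ be open, with $R$ dense in $W$. Then $P\setminus R$ is finite, so the implication $P\to R$ is the open set $W\setminus(P\setminus R)$. Together with $P$ it covers $W$. Thus Lemma 6(ii) applies.

The open sets $Q_n=\mathbb N\setminus\{n\}$ form an internal sequence of propositions with $\forall n.\neg\neg Q_n$ and $\neg\forall n.Q_n$. In particular, the negation of excluded middle holds.

Let $X=\sum_nQ_n*2$. Condition (3) holds for $x=(n,\eta0)$ and $y=(n,\eta1)$, so $s_X(n,\eta0)=(n,\eta1)$. Hence $s_X=\mathrm{id}_X$ would imply $\forall n.Q_n$. Therefore $s_X\neq\mathrm{id}_X$. ∎

## 6. Proof of Theorem D

Call $\varphi:I\to\mathsf{Prop}$ **removable** if $\prod_iF(i)$ is contractible for every $F:I\to\mathcal U$ such that each $F(i)$ is $\varphi(i)$-connected.

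**Lemma 7.**

1. *If $\varphi$ is removable and $\varphi(i_0)$ holds for some $i_0$, then (Rem) holds.*
2. *If $\mathsf{Prop}$ is equivalent to a small type, then (Rem) holds iff $\mathrm{id}_{\mathsf{Prop}}$ is removable.*

*Proof.* (1) Let each $F(P)$ be $P$-connected. For fixed $P$, the type $F(P\wedge\varphi(i))$ is $\varphi(i)$-connected, because $P\wedge\varphi(i)$ implies $\varphi(i)$. Take the section over $I$ and evaluate it at $i_0$. This gives an element of $F(P)$, so $F$ has a section.

The same argument applies to the identity types between two sections. Hence $\prod_PF(P)$ is contractible. Every fibre of $\iota_K$ is such a product, since $\eta$ is $P$-connected.

(2) One direction is (1). For the other, assume (Rem) and let $F$ be as above. Apply the naturality of $\iota$ to the projection $\sum_QF(Q)\to\mathsf{Prop}$, and take fibres over $\mathrm{id}$ and $\iota(\mathrm{id})$. By (M1) this gives $\prod_PF(P)\simeq\prod_PP*F(P)$, which is contractible. ∎

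Let $J\subseteq I$ be presheaves of sets on $C$, with classifying map $\varphi$. For an object $c$, let $E_c$ be the category of elements of $C(-,c)\times I$. Let $E_c^\circ$ be its full subcategory of elements not in $C(-,c)\times J$.

**Lemma 8.** *The map $\varphi$ is removable in presheaves of spaces iff $x/E_c^\circ$ is weakly contractible for all $c$ and all $x\in E_c\setminus E_c^\circ$. The "if" direction also holds for presheaves valued in any ∞-topos $\mathcal E$.*

*Proof.* For $x\in E_c^\circ$, the category $x/E_c^\circ$ has an initial object. So by [Lu, Theorem 4.1.3.1], the condition says that $E_c^\circ\to E_c$ is cofinal.

A family over $I$ at stage $c$ is a presheaf $F$ on $E_c$, and its sections form $\lim F$. Joins are computed objectwise. So the connectedness hypothesis says that $F$ is terminal on $E_c^\circ$, and cofinality then makes $\lim F$ terminal. For $\mathcal E$-valued presheaves, argue in the same way at the generating stages $C(-,c)\times S$, where the families take values in $\mathcal E/S$.

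Conversely, removability makes $\prod_iB(i)\to\prod_i\varphi(i)*B(i)$ an equivalence for every small family $B$. There are no arrows from $E_c^\circ$ to its complement, so $\varphi*B$ is the right Kan extension of $B|_{E_c^\circ}$. Thus restriction to $E_c^\circ$ preserves the limit of $B$. Taking $B(y)=\mathrm{Map}(E_c(x,y),Y)$ gives $Y\simeq\mathrm{Map}(|x/E_c^\circ|,Y)$ for all small spaces $Y$. Hence $x/E_c^\circ$ is weakly contractible. ∎

**Part 1.** Take $I$ to be the presheaf of sieves and $J=\{\top\}$. An object $x$ outside $E_c^\circ$ is an arrow $f:d\to c$ equipped with the maximal sieve, and $x/E_c^\circ=\mathcal K(f)$. Lemmas 7 and 8 give the criterion for (Rem).

A sieve $Q$ on $d$ is widespread iff, for every $g:e\to d$, every non-maximal sieve on $e$ is contained in $g^*Q$. If $(u,g,P)\in\mathcal K(\mathrm{id}_d)$, then such a $Q$ contains $gu=\mathrm{id}_d$. So nonemptiness implies (Perf).

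Conversely, assume (Perf). The sieve of arrows into $d$ that are not split epimorphisms is non-maximal, so it is not widespread. Hence there are $g:e\to d$, a non-maximal sieve $P$ on $e$, and $w\in P$ such that $gw$ has a section. Composing $w$ with that section gives $u\in P$ with $gu=\mathrm{id}_d$. Then $(u,fg,P)\in\mathcal K(f)$ for every $f:d\to c$.

For strictness, let $C$ be the category of the groups $(\mathbb Z/2)^n$ and $(\mathbb Z/3)^n$, $n\geq0$, with all homomorphisms. Every object is a proper retract of another. The sieve generated by the inclusion shows that every $\mathcal K(f)$ is nonempty.

In an object of $\mathcal K(\mathrm{id}_0)$, the sieve contains all zero maps. So the group $e$ is nonzero, and no arrow of $\mathcal K(\mathrm{id}_0)$ is a zero map. Thus no arrow joins a 2-group to a 3-group. Both kinds occur, so $\mathcal K(\mathrm{id}_0)$ is disconnected.

**Part 2.** Take $C$ to be the simplex category, $I=\Delta^1$ and $J=\{1\}$. An object outside $E_{[n]}^\circ$ is a monotone map $x:[k]\to[n]\times\{1\}$. An object of $x/E_{[n]}^\circ$ is a factorization
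$$[k]\xrightarrow{u}[m]\xrightarrow{y}[n]\times[1]$$
of $x$ whose initial segment $D(y)=y^{-1}([n]\times\{0\})$ is nonempty.

Let $j$ be the first coordinate of $x(0)$, and write $\star$ for ordinal sum. There are monotone maps
$$[m]\longleftarrow D(y)\star[k]\longrightarrow[j]\star[k].$$
The left map is the inclusion on $D(y)$ and $u$ on $[k]$. The right map is the first coordinate of $y$ on $D(y)$ and the identity on $[k]$. Send $[j]\star[k]$ to $[n]\times[1]$ by $l\mapsto(l,0)$ on $[j]$ and by $x$ on $[k]$.

Both maps are then arrows of $x/E_{[n]}^\circ$, natural in $(u,y)$. They join the identity functor to a constant functor, so this category is weakly contractible. Lemmas 8 and 7(1) give (Rem).

Finally, let $K$ be a constant object. Since each $\Delta^n\times\Delta^1$ is weakly contractible, $K\to K^{\Delta^1}$ is an equivalence. For $g:\mathsf{Prop}\to K$, the function $i\mapsto g(P\wedge(i=1))$ is therefore constant. This gives $g(P)=g(\bot)$ as a function of $g$ and $P$, so $K$ is null. The object $\mathbb Z$ is constant, and Corollary B finishes the proof. ∎
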